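# Attainable risk-sensitive average costs and large deviation rates in finite controlled Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper deals with finite Markov decision processes in which a policy is evaluated by several long-run average criteria at once. Each criterion has its own cost function and its own risk coefficient, which may be positive, negative or zero. With no assumption on the transition law, a finite-dimensional condition is shown to be necessary and sufficient for a system of bounds on these criteria to be satisfied by some policy. For irreducible models, the same construction determines all the large deviation rate functions, convex or not, that a policy can induce on the state-action frequencies.

## 1. Introduction

This paper deals with constrained Markov decision processes (MDPs) with finitely many states and actions. The controller must keep several long-run average costs below prescribed levels, and each of them is measured by an exponential utility with an arbitrary real risk coefficient. The first main result, Theorem 3.4, says exactly when this can be done. All randomized history-dependent policies are allowed, and no recurrence or communication condition is imposed. The second main result, Theorem 3.7, answers the underlying probabilistic question for irreducible models. A function is the large deviation rate of the state-action frequencies under some policy if and only if it dominates a relative entropy and its subgradients satisfy a spectral inequality. In particular, every convex function lying between the least and the greatest exponential growth rates is the limiting logarithmic moment generating function of a single policy.

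For risk-neutral criteria the constrained problem is classical. Markov policies suffice [18], and Hordijk and Kallenberg [19] reduced the multichain case to linear programming; see also [1, 9]. The risk-sensitive average criterion goes back to Howard and Matheson [20], and the case of a single criterion is well developed, also for reducible models [3, 4, 12]; see [5] for a survey. Much less is known under constraints. The closest work is that of Borkar [7], who derives linear programs for one risk-sensitive constraint in a framework built on stationary policies. Borkar and Filar [8] couple a risk-neutral objective with a bound on an exit rate and point out that standard methods do not apply, and [21] gives approximations for discounted costs. To our knowledge, the description of the average cost vectors attainable by arbitrary policies has remained open. Example 2.2 shows that it cannot be obtained from stationary policies, or even from Markov ones.

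Large deviation bounds valid for all policies appear in [2, 22, 24], and Mannor and Tsitsiklis [22] identify the possible limits of the frequencies. Particular history-dependent mechanisms are known to produce rate functions different from that of Donsker and Varadhan [11]. We are not aware of an earlier characterization of the rate functions that can occur.

Several ideas in the proofs come from other settings. The policy in Section 4 adapts Blackwell's approachability strategy [6] in the form of proximal aiming [14], and the subgradient condition is a counterpart of Spinat's criterion for nonconvex sets [25]. Testing all convex combinations of the costs parallels the theory of multidimensional mean-payoff games [13]. The device in Section 6, which monitors a nominal policy and falls back on a safe one, is taken from "beyond worst-case" synthesis [10, 15].

Section 2 presents the model, three examples and a plan of the argument, and Section 3 states the results. Sections 4–6 contain three constructions of policies, which are combined with the converse statements in Section 7.

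**Notation.** On a finite-dimensional space, $\langle\cdot,\cdot\rangle$ is the usual inner product, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the $\ell^1$ norm, so that $|\cdot|\le\|\cdot\|$. The spectral radius of a matrix $M$ is $\rho(M)$, and $1_U$ is the indicator of the set $U$.

## 2. The model and plan of the argument

The state space $S$ and the nonempty action sets $A(x)$, $x\in S$, are finite, and $\mathbb K=\{(x,a):x\in S,\ a\in A(x)\}$. If action $a$ is applied at state $x$, the next state is $y$ with probability $p_{xy}(a)$. For $U\subset S$ put $p(U|x,a)=\sum_{y\in U}p_{xy}(a)$.

*Policies.* A policy $\pi$ assigns to each history $(x_0,a_0,\dots,x_t)$ a probability distribution on $A(x_t)$. The law of the state-action process $\{(X_t,A_t)\}$ started at $x$ is $P_x^\pi$, with expectation $E_x^\pi$. Let $N_n\in\mathbb R^{\mathbb K}$ count the occurrences of each pair at times $0,\dots,n-1$. The frequency vector $L_n=N_n/n$ belongs to the set $\Delta$ of probability vectors on $\mathbb K$.

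**Remark 2.1.** Suppose the controller uses auxiliary lotteries. The state-action process then has the same law as under the policy given by the conditional distributions of $A_t$ given the history. In particular, every countable mixture $\sum_j\omega_jP_x^{\pi^j}$ is the law of a policy. This is used without further mention.

*Performance indices.* For a cost function $C\in\mathbb R^{\mathbb K}$ define
$$
J(\lambda,C,\pi,x)=\limsup_{n\to\infty}\frac1{n\lambda}\log E_x^\pi\big[e^{\lambda\langle C,N_n\rangle}\big],\qquad\lambda\ne0,
$$
and $J(0,C,\pi,x)=\limsup_nE_x^\pi\langle C,L_n\rangle$. The criterion is risk-averse, risk-neutral or risk-seeking according as $\lambda>0$, $\lambda=0$ or $\lambda<0$.

*The problem.* Let $(\lambda_i,C_i,b_i)$, $i\in\mathcal I$, be any family, finite or not, with $\lambda_i,b_i\in\mathbb R$. The system
$$
J(\lambda_i,C_i,\pi,x)\le b_i,\qquad i\in\mathcal I,\tag{2.1}
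$$
is *feasible at $x$* if some policy satisfies it, and then the vector $b=(b_i)$ is *attainable*. Minimizing one criterion under bounds on the others amounts to minimizing one coordinate over a section of the attainable set. Put
$$
c_i=\lambda_i(C_i-b_i)\in\mathbb R^{\mathbb K}.
$$
For $\lambda_i\neq0$, the $i$th inequality in (2.1) reads
$$
\limsup_n\tfrac1n\log E_x^\pi e^{\langle c_i,N_n\rangle}\le0\quad\text{if }\lambda_i>0,\qquad
\liminf_n\tfrac1n\log E_x^\pi e^{\langle c_i,N_n\rangle}\ge0\quad\text{if }\lambda_i<0.\tag{2.2}
$$
The following examples exhibit three phenomena that do not occur in the risk-neutral theory.

**Example 2.2** (Markov policies do not suffice). Let $S=\{0,1,-1\}$ and $x=0$. At state $0$, an action $a\in\{1,-1\}$ costs $a$, and the next state is $1$ or $-1$ with equal probabilities. At $y=\pm1$, the only action costs $y$ and leads to $0$. Call this cost $C$, and require $J(1,C,\pi,0)\le0$ and $J(1,-C,\pi,0)\le0$.

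Choosing $a=-1$ exactly when the accumulated cost is positive keeps that cost bounded, so the system is feasible. Under a Markov policy, however, the actions chosen at state $0$ are independent of the states. Jensen's inequality then gives
$$
E_0^\pi e^{\langle C,N_{2n}\rangle}\,E_0^\pi e^{-\langle C,N_{2n}\rangle}\ge(\cosh1)^{2n},
$$
and the two criteria add up to at least $\log\cosh1>0$.

**Example 2.3** (The order of transient states matters). Let $S=\{1,2,3\}$ and $x=1$. At states $1$ and $2$ the controller may stay or advance by one, and state $3$ is absorbing. The costs $C=(-4,4,0)$ and $C'=(1,-2,1)$ depend only on the state. Require $J(1,C,\pi,1)\le0$ and $J(-1,C',\pi,1)\le0$.

Every deterministic policy fails, because its trajectory is eventually constant. The system is nevertheless feasible: draw $n$ with probability proportional to $n^{-2}$, and spend $n$ steps at each of the states $1$ and $2$.

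Now interchange the costs of states $1$ and $2$, and let $T$ be the time spent at state $1$. The first bound forces $E_1^\pi e^{3T}<\infty$. Hence $E_1^\pi e^{-\langle C',N_n\rangle}\le e^{-n}E_1^\pi e^{3T}$, and the second bound fails.

**Example 2.4** (The attainable set need not be closed). Let $S=\{0,1,-1\}$, with $0$ absorbing, and let $x=1$. At $\pm1$ the controller may quit, moving to $0$, or continue, moving to $1$ or $-1$ with equal probabilities. With $C(y)=y$ and $C'=1_{\{0\}}$, require $J(1,C,\pi,1)\le0$ and $J(0,C',\pi,1)\le b$.

If $b>0$, it suffices to quit at the first time $t$ when the accumulated cost $C$ exceeds $a+t^{2/3}$, with $a$ large. If $b=0$, the controller can never quit, and the first criterion equals $\log\cosh1$.

*Plan of the argument.* The risk-averse bounds are encoded by a homogeneous function $u$ of the count vector. Section 4 constructs a policy under which the expected exponential of a regularization of $u(N_n)$ grows subexponentially. Section 5 adds rare excursions, which make selected atypical frequencies as likely as $u$ permits; they serve the risk-seeking bounds and the large deviation lower bound. Section 6 shows that the typical frequencies, which govern the risk-neutral bounds, can be prescribed at the same time.

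## 3. Submodels, gauges and main results

**Definition 3.1.** (i) For nonempty $B\subset\mathbb K$, let $B(z)=\{a:(z,a)\in B\}$ and $S_B=\{z:B(z)\neq\emptyset\}$. The set $B$ is a *submodel* if $p(S_B|z,a)=1$ for all $(z,a)\in B$. Its *arcs* are the triples $(z,a,y)$ with $(z,a)\in B$ and $p_{zy}(a)>0$. They form a directed graph on $S_B$, whose strongly connected components are the *classes* of $B$. The submodel is *rooted at $x$* if $x\in S_B$ and every state of $S_B$ is reachable from $x$. A policy *uses $B$* from $z$ if, starting at $z$, almost surely $(X_t,A_t)\in B$ for all $t$.

(ii) For $c\in\mathbb R^{\mathbb K}$ and $f\in\prod_{z\in S_B}B(z)$, put
$$
M_f(c)=\big[e^{c(z,f(z))}p_{zy}(f(z))\big]_{z,y\in S_B},\qquad\Lambda_B(c)=\min_f\log\rho(M_f(c)).
$$

(iii) An *end component* [16] is a submodel with a single class. Let $\mathcal G(B)$ be the set of maximal end components contained in $B$. Their state sets are disjoint, since the union of two end components sharing a state is again one. Let $B^{\rm tr}$ consist of the pairs of $B$ lying in no end component. The *cells* of $B$ are the sets $S_G$, $G\in\mathcal G(B)$, and the singletons formed by the remaining states of $S_B$.

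**Definition 3.2.** A *gauge* is a lower semicontinuous function $u:\mathbb R^{\mathbb K}\to[0,\infty]$ with $u(0)=0$ and $u(sv)=su(v)$ for $s>0$. A vector $c$ is a *slope* of $u$ (a proximal subgradient) if there are $w$ with $u(w)<\infty$ and $\beta\ge0$ such that
$$
u(v)\ge u(w)+\langle c,v-w\rangle-\beta|v-w|^2,\qquad v\in\mathbb R^{\mathbb K}.\tag{3.1}
$$
The gauge is *$B$-admissible* if $\Lambda_B(c)\le0$ for each of its slopes $c$.

If $u$ is convex, a slope $c$ is an ordinary subgradient, and homogeneity gives
$$
\langle c,\cdot\rangle\le u.\tag{3.2}
$$

For a nonnegative function $\nu$ on the arcs, define
$$
\bar\nu(z,a)=\sum_y\nu(z,a,y),\qquad H(\nu)=\sum_{z,a,y}\nu(z,a,y)\log\frac{\nu(z,a,y)}{\bar\nu(z,a)p_{zy}(a)},
$$
where terms with $\nu(z,a,y)=0$ vanish. The function $H$ is nonnegative, continuous, convex and positively homogeneous. Call $\nu$ a *circulation* if inflow equals outflow at every state. A vector $\mu\in\mathbb R_+^{\mathbb K}$ is *invariant* if $\mu(z,a)p_{zy}(a)$ is a circulation.

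**Definition 3.3.** A *route* of length $l$ in $B$ is a sequence $\nu=(\nu_1,\dots,\nu_l)$ of circulations on the arcs of $B$, with $\sum_s\|\nu_s\|=1$, having the following property. There are distinct classes $V_1,\dots,V_l$ of $B$, each reachable from the preceding one, such that $\nu_s$ vanishes off the arcs inside $V_s$. The *endpoint* of the route is $m(\nu)=\sum_s\bar\nu_s\in\Delta$. Its *price* with respect to a gauge $u$ is
$$
\Gamma_u(\nu)=\max_{0\le k\le l}\Big[u\Big(\sum_{s\le k}\bar\nu_s\Big)+\sum_{s>k}H(\nu_s)\Big].
$$

Finally, let $B$ be rooted at $x$. The *flow equations* for $\eta\in\mathbb R_+^{B^{\rm tr}}$ and $q\in\mathbb R_+^{\mathcal G(B)}$ are
$$
q(U)=1_U(x)+\sum_{(z,a)\in B^{\rm tr}}\eta(z,a)\big[p(U|z,a)-1_U(z)\big],\qquad U\text{ a cell of }B,\tag{3.3}
$$
where $q(S_G)=q_G$, and $q(U)=0$ for the other cells.

**Theorem 3.4.** *Let $\mathcal C$ be the closed convex hull of $\{0\}\cup\{c_i:\lambda_i>0\}$, and let $u(v)=\sup_{c\in\mathcal C}\langle c,v\rangle$. The system* (2.1) *is feasible at $x$ if and only if some submodel $B$ rooted at $x$ satisfies the following three conditions.*

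**(A)** *$\Lambda_B(c)\le0$ for every $c\in\mathcal C$.*

**(N)** *There are an invariant $\mu\in\Delta$ supported in $B$ and a strictly positive $\eta$ on $B^{\rm tr}$ such that* (3.3) *holds with $q_G=\mu(G)$, and*
$$
u(\mu1_G)=0\ \text{ for all }G\in\mathcal G(B),\qquad\langle C_i,\mu\rangle\le b_i\ \text{ whenever }\lambda_i=0.
$$

**(S)** *For each $i$ with $\lambda_i<0$, there is a route $\nu$ in $B$ with $\langle c_i,m(\nu)\rangle\ge\Gamma_u(\nu)$.*

Thus, once $B$ is fixed, each risk-seeking bound interacts only with the risk-averse ones. The partial sums in $\Gamma_u$ account for Example 2.3, and the strict positivity of $\eta$ accounts for Example 2.4.

**Corollary 3.5.** *Let $\mathcal I$ be finite and nonempty.*

(i) *If no $\lambda_i$ vanishes, then* (N) *may be omitted and the attainable set is closed. In particular, every feasible constrained problem of this kind has an optimal policy.*

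(ii) *If every $\lambda_i$ is positive, the attainable set is the union, over the submodels $B$ rooted at $x$, of the convex sets*
$$
\Big\{b:\ \Lambda_B\Big(\sum_iw_i\lambda_iC_i\Big)\le\sum_iw_i\lambda_ib_i\ \text{ for all probability vectors }w\Big\}.
$$
*Each of its points is attained by a deterministic policy.*

The following condition is used only in the next two results.

**Assumption 3.6.** For every $f\in\prod_zA(z)$, the matrix $[p_{zy}(f(z))]$ is irreducible.

Every policy has an *upper rate function*
$$
I_x^\pi(m)=\lim_{\delta\downarrow0}\liminf_{n\to\infty}-\tfrac1n\log P_x^\pi[|L_n-m|<\delta],\qquad m\in\Delta.
$$
It is lower semicontinuous and, as $\Delta$ is compact, the large deviation upper bound holds with this function. If $\{L_n\}$ satisfies a large deviation principle (LDP), its rate function is $I_x^\pi$; see [17, Section 4.1]. Put
$$
I_0(m)=\min\{H(\nu):\nu\text{ a circulation},\ \bar\nu=m\},\qquad m\in\Delta,
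$$
with $\min\emptyset=\infty$. This function is convex and lower semicontinuous.

A lower semicontinuous $I:\Delta\to[0,\infty]$ determines a gauge $u^I$. It equals $\|v\|\,I(v/\|v\|)$ at nonzero $v\in\mathbb R_+^{\mathbb K}$, vanishes at $0$, and is infinite off $\mathbb R_+^{\mathbb K}$.

**Theorem 3.7.** *Suppose Assumption 3.6 holds. Let $x\in S$, and let $I:\Delta\to[0,\infty]$ be lower semicontinuous. The following are equivalent.*

(a) *For some policy $\pi$, $\{L_n\}$ satisfies the LDP under $P_x^\pi$ with rate function $I$.*

(b) *$I=I_x^\pi$ for some policy $\pi$.*

(c) *$I\ge I_0$, and $u^I$ is $\mathbb K$-admissible.*

For instance, take one state and two actions $0$ and $1$, so that $I_0=0$ and $\Lambda_{\mathbb K}(c)=\min(c_0,c_1)$. If $I(m)=m_1^\alpha$ with $\alpha>0$, then $u^I(v)=v_1^\alpha(v_0+v_1)^{1-\alpha}$. For $\alpha\ge1$ this is nonincreasing in $v_0$, so every slope has $c_0\le0$. For $\alpha<1$ the gradient at an interior point is a slope with positive coordinates. Hence $m_1^\alpha$ is the rate function of a policy exactly when $\alpha\ge1$.

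Let $\Lambda^+(c)=\max_{m\in\Delta}[\langle c,m\rangle-I_0(m)]$, which is the variational expression for the greatest growth rate in [3].

**Corollary 3.8.** *Suppose Assumption 3.6 holds, and let $\Lambda:\mathbb R^{\mathbb K}\to\mathbb R$. There is a policy $\pi$ such that*
$$
\lim_{n\to\infty}\tfrac1n\log E_x^\pi e^{\langle c,N_n\rangle}=\Lambda(c)\quad\text{for all }c\in\mathbb R^{\mathbb K}
$$
*if and only if $\Lambda$ is convex and $\Lambda_{\mathbb K}\le\Lambda\le\Lambda^+$.*

## 4. Enforcing an upper bound

For a gauge $u$ and a positive integer $R$, put
$$
u_R(v)=\inf_w\,[u(w)+R|v-w|].
$$
This function is nonnegative, positively homogeneous and $R$-Lipschitz, and it increases to $u$ as $R\to\infty$. It is subadditive when $u$ is convex. A policy $\pi$ *obeys $u$* from $z$ if
$$
\log E_z^\pi e^{u_R(N_n)}=o(n)\qquad\text{for every }R.
$$
This section shows that an admissible gauge can be obeyed, even when the counts start at an arbitrary vector.

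**Theorem 4.1.** *Let $u$ be $B$-admissible. There is a constant $D$ with the following property. For each $v\in\mathbb R_+^{\mathbb K}$, some deterministic policy $\sigma^v$ uses $B$ from every $z\in S_B$ and satisfies*
$$
E_z^{\sigma^v}e^{u_R(v+N_t)}\le\exp\big\{u(v)+D(1+R^2)(1+\|v\|+t)^{3/4}\big\}
$$
*for all $z\in S_B$, $t\ge0$ and $R\ge1$. In particular, $\sigma^0$ obeys $u$.*

The matrices $M_f(c)$ may be reducible, so the following estimate is used in place of a positive eigenvector.

**Lemma 4.2.** *Let $d$ be the number of states in $S_B$. If $\rho(M_f(c))\le1$, then*
$$
E_z^fe^{\langle c,N_k\rangle}\le d^{3/2}\big(kde^{|c|}\big)^d,\qquad z\in S_B,\ k\ge1.
$$

*Proof.* The expectation is a row sum of $M_f(c)^k$, so it is at most $\sqrt d$ times the Euclidean operator norm of that matrix. By Schur's theorem, $M_f(c)$ is unitarily similar to $T_0+T_1$, with $T_0$ diagonal and $T_1$ strictly upper triangular. The norm of $T_0$ is at most $1$. The norm of $T_1$ is at most the Frobenius norm of $M_f(c)$, hence at most $de^{|c|}$. In the expansion of $(T_0+T_1)^k$, every product with $d$ or more factors $T_1$ vanishes. The norm of the power is therefore at most $\sum_{j<d}\binom kj(de^{|c|})^j\le d(kde^{|c|})^d$. $\square$

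*Proof of Theorem 4.1.* For $k\ge1$ put $\gamma_k=k^{3/2}$ and
$$
\Psi_k(y)=\min_w\Big[u(w)+\frac{|y-w|^2}{2\gamma_k}\Big].
$$
The minimum is attained, and $\Psi_{k+1}\le\Psi_k\le u$. Since $Rr\le r^2/(2\gamma_k)+\gamma_kR^2/2$ for all $r$,
$$
u_R\le\Psi_k+\gamma_kR^2/2.\tag{4.1}
$$
Let $w$ be a minimizer for $\Psi_k(y)$. Expanding the square shows that $c=(y-w)/\gamma_k$ satisfies (3.1) with $\beta=1/(2\gamma_k)$, so $c$ is a slope. Comparison of $w$ with $0$ gives $|c|\le|y|/\gamma_k$.

Let $k_0$ be the least positive integer with $k_0^2\ge\|v\|$. Divide time into consecutive blocks labelled $k=k_0+1,k_0+2,\dots$, where block $k$ has length $k$. Let $Y_k$ be the count vector of block $k$, and set $W_{k_0}=v$ and $W_k=W_{k-1}+Y_k$. Then $\|W_k\|\le k^2$.

At the start of block $k$, the policy $\sigma^v$ selects a minimizer $w$ for $\Psi_k(W_{k-1})$ and forms $c^k=(W_{k-1}-w)/\gamma_k$. By admissibility, there is $f\in\prod_zB(z)$ with $\rho(M_f(c^k))\le1$, and this $f$ is applied throughout the block. Keeping the same $w$ gives
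$$
\Psi_k(W_k)\le\Psi_k(W_{k-1})+\langle c^k,Y_k\rangle+\frac{|Y_k|^2}{2\gamma_k}\le\Psi_{k-1}(W_{k-1})+\langle c^k,Y_k\rangle+\frac{\sqrt k}2.
$$
As $|c^k|\le\sqrt k$, Lemma 4.2 bounds the conditional expectation of $e^{\langle c^k,Y_k\rangle}$, given the history at the start of the block, by $e^{D_1\sqrt k}$. Here $D_1$ depends only on $d$. By induction,
$$
E_z^{\sigma^v}e^{\Psi_k(W_k)}\le\exp\{u(v)+(D_1+1)k^{3/2}\},\qquad k\ge k_0.\tag{4.2}
$$

Given $t$, let $k$ be the last block completed by time $t$, with $k=k_0$ if there is none. Then $u_R(v+N_t)\le u_R(W_k)+Rk$ and $k^2\le k_0^2+2t\le2(1+\|v\|+t)$. The conclusion follows from (4.1) and (4.2). $\square$

## 5. Rare excursions

The next goal is to raise the probability of selected frequencies while still obeying $u$.

Let $\{\sigma^v:v\in\mathbb R_+^{\mathbb K}\}$ be a family of policies using $B$ from every state of $S_B$. Call it a *continuation for $u$* if
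$$
E_z^{\sigma^v}e^{u_R(v+N_t)}\le\exp\{u(v)+g_R(\|v\|)+g_R(t)\}\tag{5.1}
$$
for all $z\in S_B$, $v$, $t$ and $R$, where $g_R(t)\ge0$ is nondecreasing in $R$ and $t$, and $g_R(t)=o(t)$ for each $R$. Theorem 4.1 provides one continuation, and Section 6 will provide another.

**Theorem 5.1.** *Let $B$ be rooted at $x$, let $\{\sigma^v\}$ be a continuation for the gauge $u$, and let $\nu^1,\nu^2,\dots$ be routes in $B$ of finite price. Assume that $u$ is convex or that all the routes have length one. Then some policy $\pi$ uses $B$ and obeys $u$ from $x$, and satisfies*
$$
\liminf_{n\to\infty}\tfrac1n\log P_x^\pi\big[|L_n-m(\nu^j)|<\delta\big]\ge-\Gamma_u(\nu^j),\qquad j\ge1,\ \delta>0.\tag{5.2}
$$
*Moreover, $\pi$ is a countable mixture of policies that switch to a member of $\{\sigma^v\}$ at a bounded stopping time.*

Given a route $\nu$, put $s_k=\sum_{s\le k}\|\nu_s\|$ for $0\le k\le l$. Define $\theta$ and $\varphi$ on $[0,1]$ by
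$$
\theta(s_k)=\sum_{s\le k}\bar\nu_s,\qquad\varphi(s_k)=\sum_{s\le k}H(\nu_s),
$$
and by linear interpolation. Thus $\|\theta(s)\|=s$ and $\theta(1)=m(\nu)$.

**Lemma 5.2.** *Let $\nu$ be a route in $B$, and let $\varepsilon>0$. For all sufficiently large $n$, there are a policy $\sigma$ using $B$ from $x$ and a stopping time $\tau\le n$ such that:*

(i) *$|N_t-n\theta(t/n)|\le\varepsilon n$ for $t\le\tau$;*

(ii) *$P_x^\sigma[\tau\ge t]\le e^{-n\varphi(t/n)+\varepsilon n}$ for $0\le t\le n$;*

(iii) *$P_x^\sigma[\tau=n]\ge e^{-n\varphi(1)-\varepsilon n}$.*

*Proof.* Discard the terms $\nu_k$ that vanish. Each remaining class $V_k$ carries a circulation of mass $\|\nu_k\|$ that is positive on all the arcs inside $V_k$. Mixing a small proportion of it into $\nu_k$ changes $\theta$ and $\varphi$ by a uniformly small amount. As $\varepsilon$ is arbitrary, it may be assumed that $\nu_k$ itself is positive on these arcs.

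Define an auxiliary law $Q$ on histories of length $n$ starting at $x$. During the period $\lfloor ns_{k-1}\rfloor\le t<\lfloor ns_k\rfloor$, the process is first led deterministically along a shortest path in $B$ to $V_k$. Afterwards, at state $z$, it selects the arc $(z,a,y)$ with probability proportional to $\nu_k(z,a,y)$. This is an irreducible chain on $V_k$, with stationary arc distribution $\nu_k/\|\nu_k\|$.

Let $\sigma$ choose actions as $Q$ does after histories of positive $Q$-probability, and arbitrarily within $B$ otherwise. For a history up to time $t$ of positive $Q$-probability, let $e^{\ell_t}$ be the ratio of its $Q$-probability to its $P_x^\sigma$-probability. Each of the boundedly many forced steps contributes $-\log p_{zy}(a)$ to $\ell_t$. Each other step of period $k$ contributes
$$
\log\frac{\nu_k(z,a,y)}{\bar\nu_k(z,a)p_{zy}(a)}.
$$
Let $F_t$ be the event that the history up to time $t$ has positive $Q$-probability and
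$$
|N_r-n\theta(r/n)|\le\varepsilon n/2,\qquad|\ell_r-n\varphi(r/n)|\le\varepsilon n/2\qquad\text{for all }r\le t.
$$
The strong law for finite irreducible chains, applied in each period, gives $Q(F_n)\to1$. Moreover,
$$
P_x^\sigma[F_t]=E_Q[e^{-\ell_t}1_{F_t}].\tag{5.3}
$$

Let $\tau$ be the first $t<n$ at which $F_t$ fails, and let $\tau=n$ if there is none. Then $\{\tau\ge t\}=F_{t-1}$ for $1\le t\le n$. Since $\theta$ and $\varphi$ are Lipschitz, (i) holds for large $n$, and (ii) follows from (5.3). Finally, (5.3) gives
$$
P_x^\sigma[\tau=n]\ge P_x^\sigma[F_n]\ge Q(F_n)e^{-n\varphi(1)-\varepsilon n/2},
$$
which implies (iii) for large $n$. $\square$

*Proof of Theorem 5.1.* Let $\theta_j,\varphi_j$ correspond to $\nu^j$, and put $\kappa_j=\Gamma_u(\nu^j)-\varphi_j(1)\ge0$. Then
$$
u(\theta_j(s))\le\kappa_j+\varphi_j(s),\qquad0\le s\le1.\tag{5.4}
$$
At the interpolation points this follows from the definition of the price. Between them it follows from convexity of $u$, or from homogeneity if the route has length one.

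For each $j$ choose positive integers $n_{j,j}<n_{j,j+1}<\cdots$ such that, for $n\ge n_{j,k}$, Lemma 5.2 applies to $\nu^j$ with $\varepsilon=k^{-2}$, and
$$
g_k(n)+\log(n+2)\le n/k.\tag{5.5}
$$
For $n\ge n_{j,j}$, define $k=k(j,n)$ by $n_{j,k}\le n<n_{j,k+1}$. Let $\pi^{j,n}$ follow the corresponding policy of Lemma 5.2 until $\tau$, and then start $\sigma^v$ with $v=n\theta_j(\tau/n)$. Note that $\|v\|\le n$.

Fix $t$ and $R$, and write $\varepsilon=k^{-2}$. On $\{\tau=r\}$ with $r\le t$, Lemma 5.2(i) gives
$$
u_R(N_t)\le u_R(v+N_t-N_r)+R\varepsilon n.
$$
By (5.1), Lemma 5.2(ii) and (5.4), this event contributes at most
$$
\exp\{\kappa_jn+(1+R)\varepsilon n+g_R(n)+g_R(t)\}
$$
to the expectation of $e^{u_R(N_t)}$. The same bound holds for the event $\{\tau>t\}$, on which $u_R(N_t)\le nu(\theta_j(t/n))+R\varepsilon n$. Therefore
$$
E_x^{\pi^{j,n}}e^{u_R(N_t)}\le(n+2)\exp\{\kappa_jn+(1+R)n/k^2+g_R(n)+g_R(t)\}.\tag{5.6}
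$$

Let $\pi$ be the mixture of the policies $\pi^{j,n}$ with probabilities proportional to the summable weights
$$
\omega_{j,n}=2^{-j}n^{-2}\exp\{-\kappa_jn-3n/k(j,n)\}.
$$
If $k(j,n)\ge R$, then (5.5) and (5.6) yield
$$
\omega_{j,n}E_x^{\pi^{j,n}}e^{u_R(N_t)}\le2^{-j}n^{-2}e^{g_R(t)}.
$$
Only finitely many pairs have $k(j,n)<R$, because this requires $j<R$ and $n<n_{j,R}$. By (5.6), each of them contributes at most a constant times $e^{g_R(t)}$. Hence $\pi$ obeys $u$.

Finally, parts (i) and (iii) of Lemma 5.2 show that $P_x^\pi[|L_n-m(\nu^j)|\le k^{-2}]$ is at least a positive constant times $\omega_{j,n}e^{-n\varphi_j(1)-n/k^2}$. Since $k(j,n)\to\infty$ as $n\to\infty$, (5.2) follows. $\square$

## 6. Prescribing the typical frequencies

Throughout this section, $B$ is rooted at $x$ and $u$ is a convex $B$-admissible gauge.

**Theorem 6.1.** *Let $\mu\in\Delta$ be invariant and supported in $B$, with $u(\mu1_G)=0$ for all $G\in\mathcal G(B)$. Suppose that* (3.3) *holds with $q_G=\mu(G)$ and a strictly positive $\eta$. Given an at most countable family of routes in $B$ of finite price, there is a policy $\pi$ that obeys $u$ from $x$, satisfies* (5.2) *for these routes, and has $E_x^\pi L_n\to\mu$.*

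The proof uses three lemmas. The first two are variants of standard facts on multichain models [9, 16, 19].

**Lemma 6.2.** (i) *An invariant vector supported in $B$ vanishes on $B^{\rm tr}$, and its restriction to each $G\in\mathcal G(B)$ is invariant.*

(ii) *Let $\pi$ use $B$ from $x$. The expected total number $\eta^\pi(z,a)$ of occurrences of each $(z,a)\in B^{\rm tr}$ is finite. Almost surely, exactly one of the events*
$$
\Omega_G=\{(X_t,A_t)\in G\text{ for all large }t\},\qquad G\in\mathcal G(B),
$$
*occurs. Moreover, $\eta^\pi$ and $q_G^\pi=P_x^\pi[\Omega_G]$ satisfy* (3.3).

*Proof.* (i) In a circulation, every arc with positive flow lies on a cycle of such arcs. The support of an invariant vector is therefore a union of end components. The second claim holds because the arcs of $G$ stay inside $S_G$, and the sets $S_G$ are disjoint.

(ii) By (i) and Farkas' lemma, there is $\psi:S_B\to\mathbb R$ such that
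$$
\sum_yp_{zy}(a)\psi(y)-\psi(z)\ge1_{B^{\rm tr}}(z,a),\qquad(z,a)\in B.
$$
Taking expectations along the process and summing gives $\|\eta^\pi\|\le2\max|\psi|$. After the last occurrence of a pair in $B^{\rm tr}$, the process remains in one maximal end component. For a cell $U$, the difference $p(U|z,a)-1_U(z)$ vanishes on $B\setminus B^{\rm tr}$. Hence (3.3) follows by letting $n\to\infty$ in
$$
P_x^\pi[X_n\in U]-1_U(x)=\sum_{t<n}E_x^\pi\big[p(U|X_t,A_t)-1_U(X_t)\big].\qquad\square
$$

For $\mu$ as in Theorem 6.1, put $\mathcal G_+=\{G:\mu(G)>0\}$ and $S_+=\bigcup_{G\in\mathcal G_+}S_G$. For $G\in\mathcal G_+$ put $\mu_G=\mu1_G/\mu(G)$.

Let $\mathcal Z$ be the polyhedron of nonnegative solutions $(\eta',q')$ of (3.3), where $q'$ is indexed by $\mathcal G_+$ and extended by zero. Let $\mathcal Q$ be its projection on the second component. By hypothesis, $\mathcal Z$ contains a strictly positive point, so its relative interior consists exactly of its strictly positive points. Linear maps commute with taking relative interiors [23, Theorem 6.6]. Thus $\operatorname{ri}\mathcal Q$ is the projection of those points, and it contains $q=(\mu(G))_{G\in\mathcal G_+}$.

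**Lemma 6.3.** *For each $q'\in\operatorname{ri}\mathcal Q$, the controller can use $B$ from $x$ and stop at an almost surely finite randomized time $T$ in such a way that $P[X_T\in S_G]=q'_G$ for $G\in\mathcal G_+$. Moreover, $S_+$ is reachable in $B$ from every state of $S_B$.*

*Proof.* Take a strictly positive $(\eta',q')\in\mathcal Z$. For each cell $U$ put
$$
w(U)=q'(U)+\sum_{(z,a)\in B^{\rm tr},\,z\in U}\eta'(z,a)=1_U(x)+\sum_{(z,a)\in B^{\rm tr}}\eta'(z,a)p(U|z,a).
$$
Only arcs of pairs in $B^{\rm tr}$ join different cells, and $B$ is rooted at $x$. Hence $w(U)>0$.

When in cell $U$, stop with probability $q'(U)/w(U)$, or select a pair $(z,a)\in B^{\rm tr}$ with $z\in U$ with probability $\eta'(z,a)/w(U)$. In the latter case move to $z$, apply $a$, and repeat. If $U=S_G$, the move to $z$ is made by uniformly random actions of $G$, and it ends almost surely.

The successive cells form a Markov chain with a substochastic matrix $\Pi$. If $e$ is the unit row vector of the cell of $x$, then $w=e+w\Pi$, so $\sum_ne\Pi^n\le w$. Every cell is reachable from that of $x$ under $\Pi$, and consequently $\sum_n\Pi^n$ is finite. It follows that $w=\sum_ne\Pi^n$, so the probability of stopping in $U$ is $q'(U)$. It also follows that the procedure stops almost surely from every cell, which proves the last claim. $\square$

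Call a policy *regular* from $z$ if it uses $B$ and obeys $u$ from $z$, and $L_n$ converges almost surely to a possibly random element of $\{\mu_G:G\in\mathcal G_+\}$.

**Lemma 6.4.** *For each $\varepsilon>0$ there is a policy $\chi_\varepsilon$, regular from every state of $S_B$, such that*
$$
P_z^{\chi_\varepsilon}[L_n\to\mu_G]\ge1-\varepsilon,\qquad G\in\mathcal G_+,\ z\in S_G.
$$

*Proof.* For $G\in\mathcal G_+$ choose an invariant $\mu_G^0\in\Delta$ with support $G$. For $\alpha\in(0,1)$ put $\mu_G^\alpha=(1-\alpha)\mu_G+\alpha\mu_G^0$. Let $f_\alpha$ be the stationary randomized policy that is uniform on $B(z)$ at $z\notin S_+$, and chooses $a$ with probability proportional to $\mu_G^\alpha(z,a)$ at $z\in S_G\subset S_+$. By Lemma 6.3, its recurrent classes in $S_B$ are the sets $S_G$, $G\in\mathcal G_+$. Its limiting frequencies on $S_G$ are $\mu_G^\alpha$.

For $v\in\mathbb R_+^{\mathbb K}$ put
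$$
\operatorname{err}(v)=\min_{G\in\mathcal G_+}\big\|\,v-\|v\|\mu_G\,\big\|\le2\|v\|.
$$
If $v$ is supported in some $G\in\mathcal G_+$, the minimum is attained at that $G$. Since $u(\mu_G)=0$, one has $u_R(v)\le R\operatorname{err}(v)$. The ergodic theorem gives $\limsup_kk^{-1}E_z^{f_\alpha}\operatorname{err}(N_k)\le2\alpha$. Hence there are sequences $\alpha_k\to0$ and $\delta_k\to0$ such that
$$
E_z^{f_{\alpha_k}}\operatorname{err}(N_k)\le k\delta_k,\qquad z\in S_B,\ k\ge1.
$$

Divide time into blocks of lengths $1,2,\dots$, with count vectors $Y_1,Y_2,\dots$. Block $k$ is either *free*, in which case $f_{\alpha_k}$ is applied, or *safe*, in which case the policy $\sigma^0$ of Theorem 4.1 is started afresh. Put
$$
Z_k=\sum_{j\le k,\ j\text{ free}}\operatorname{err}(Y_j),\qquad\beta_k=\sum_{j\le k}j\delta_j+k^{7/4}=o(k^2).
$$
Fix $k_0$. The first $k_0$ blocks are free, and for $k\ge k_0$, block $k+1$ is free if and only if $Z_k\le\beta_k$. Considering the last free block among the first $k$ shows that, on every trajectory,
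$$
Z_k\le\beta_k+2k+k_0(k_0+1).\tag{6.1}
$$

The $j$th increment of $Z$ lies in $[0,2j]$ and has conditional mean at most $j\delta_j$. Azuma's inequality therefore gives $P[Z_k>\beta_k]\le e^{-\sqrt k/8}$, whatever $k_0$ and the initial state are. Thus only finitely many blocks are safe, almost surely. Choose $k_0$ so large that, with probability at least $1-\varepsilon$, no block is safe. This defines $\chi_\varepsilon$.

After the last safe block the process almost surely reaches $S_+$, and then uses a single $G\in\mathcal G_+$ forever. As $Z_k=o(k^2)$, it follows that $L_n\to\mu_G$. If the initial state lies in $S_G$ and no block is safe, the limit corresponds to that same $G$.

It remains to show that $\chi_\varepsilon$ obeys $u$. If $k$ blocks have been completed at time $n$, then $k^2\le2n$, and subadditivity gives
$$
u_R(N_n)\le RZ_k+\sum_{j\le k,\ j\text{ safe}}u_R(Y_j)+Rk.
$$
Use (6.1), and apply Theorem 4.1 conditionally to the safe blocks. This yields
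$$
\log E_z^{\chi_\varepsilon}e^{u_R(N_n)}\le o(k^2)+D(1+R^2)\sum_{j\le k}(1+j)^{3/4}=o(n).\qquad\square
$$

*Proof of Theorem 6.1.* If $\pi$ is regular from $x$, then $L_n\to\mu_G$ almost surely on $\Omega_G$ for $G\in\mathcal G_+$, and $q_G^\pi=0$ for $G\notin\mathcal G_+$. By Lemma 6.2 and bounded convergence,
$$
q^\pi\in\mathcal Q,\qquad E_x^\pi L_n\to\sum_{G\in\mathcal G_+}q_G^\pi\mu_G.\tag{6.2}
$$
Let $\mathcal Q'$ be the set of these vectors $q^\pi$. It is convex, since finite mixtures of regular policies are regular.

Given $q'\in\operatorname{ri}\mathcal Q$, follow the procedure of Lemma 6.3 until $\min(T,t)$, and then start $\chi_\varepsilon$. The resulting policy $\pi$ is regular, because the switching time is bounded. It satisfies
$$
q_G^\pi\ge(1-\varepsilon)P[T\le t,\ X_T\in S_G].
$$
Both $q^\pi$ and $q'$ are probability vectors, so $q^\pi\to q'$ as $t\to\infty$ and $\varepsilon\to0$. Thus the convex sets $\mathcal Q'$ and $\mathcal Q$ have the same closure, and hence the same relative interior [23, Corollary 6.3.1]. In particular,
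$$
\operatorname{ri}\mathcal Q\subset\mathcal Q'.\tag{6.3}
$$
If the family of routes is empty, (6.2) and (6.3) complete the proof.

Otherwise, list the routes as a sequence, with repetitions if necessary. Since $u_R(v+N_t)\le u(v)+u_R(N_t)$, the constant family $\sigma^v=\chi_{1/2}$ is a continuation for $u$, with
$$
g_R(t)=\max_{z\in S_B,\ n\le t}\log E_z^{\chi_{1/2}}e^{u_R(N_n)}.
$$
Theorem 5.1 provides a policy $\pi^1$ that obeys $u$ and satisfies (5.2). Each of its components eventually follows $\chi_{1/2}$, so $\pi^1$ is regular.

As $q\in\operatorname{ri}\mathcal Q$ and $q^{\pi^1}\in\mathcal Q$, the vector $q'=(q-\alpha q^{\pi^1})/(1-\alpha)$ lies in $\operatorname{ri}\mathcal Q$ for small $\alpha>0$. By (6.3), $q'=q^{\pi^2}$ for a regular policy $\pi^2$. Let $\pi$ be the mixture of $\pi^1$ and $\pi^2$ with weights $\alpha$ and $1-\alpha$. Then $\pi$ is regular, satisfies (5.2), and has $q^\pi=q$. By (6.2), $E_x^\pi L_n\to\mu$. $\square$

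## 7. Proofs of the main results

The converse statements rely on two standard estimates, both valid for arbitrary policies.

**Lemma 7.1.** (i) *Let $\xi$ be a nonnegative integer vector on the arcs. Given any history up to time $s$, the conditional probability that the next $\|\xi\|$ arcs $(X_t,A_t,X_{t+1})$ have count vector $\xi$ is at most $e^{-H(\xi)}$.*

(ii) *Under Assumption 3.6, for each $c$ there is $a_c>0$ such that $E_z^\pi e^{\langle c,N_n\rangle}\ge a_ce^{n\Lambda_{\mathbb K}(c)}$ for all $\pi$, $z$ and $n$.*

*Proof.* (i) Keep the policy, and from time $s$ on replace $p_{zy}(a)$ by $\xi(z,a,y)/\bar\xi(z,a)$ wherever $\bar\xi(z,a)>0$. The probability of each path with count vector $\xi$ is multiplied by $e^{H(\xi)}$, and the new probabilities add up to at most $1$.

(ii) Let $f$ attain $\Lambda_{\mathbb K}(c)$, and let $h>0$ be a right Perron vector of $M_f(c)$. Then
$$
e^{c(z,a)}\sum_yp_{zy}(a)h(y)\ge e^{\Lambda_{\mathbb K}(c)}h(z),\qquad(z,a)\in\mathbb K.
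$$
Otherwise, changing $f$ at one state would give $f'$ with $M_{f'}(c)h\le e^{\Lambda_{\mathbb K}(c)}h$, strictly in one coordinate. Multiplying by a positive left Perron vector of $M_{f'}(c)$ would contradict the choice of $f$. Iterating the displayed inequality proves the claim with $a_c=\min h/\max h$. $\square$

*Proof of Theorem 3.4.* **Sufficiency.** The function $u$ is a convex gauge. By (3.2) and the separation theorem, its slopes lie in $\mathcal C$. Thus (A) makes it $B$-admissible.

Choose a countable dense subset of $\{c_i:\lambda_i<0\}$, and take the routes given by (S) for its elements. These routes have finite price. Let $\pi$ be the policy given by Theorem 6.1 for these routes and for $\mu,\eta$ in (N).

If $\lambda_i=0$, the $i$th bound holds because $E_x^\pi L_n\to\mu$. If $\lambda_i>0$, it holds because $\langle c_i,\cdot\rangle\le u_R$ for $R\ge|c_i|$, and $\pi$ obeys $u$. If $c_i$ belongs to the chosen dense subset and $\nu$ is its route, (5.2) gives
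$$
\liminf_n\tfrac1n\log E_x^\pi e^{\langle c_i,N_n\rangle}\ge\langle c_i,m(\nu)\rangle-\Gamma_u(\nu)\ge0.
$$
The left side is a Lipschitz function of $c_i$, so all the risk-seeking bounds hold.

**Necessity.** Let $\pi$ satisfy (2.1), and let $B$ consist of the pairs that occur with positive $P_x^\pi$-probability. This is a submodel rooted at $x$. The function $c\mapsto\limsup_nn^{-1}\log E_x^\pi e^{\langle c,N_n\rangle}$ is Lipschitz, vanishes at $0$, and is convex by Hölder's inequality. Hence
$$
\limsup_n\tfrac1n\log E_x^\pi e^{\langle c,N_n\rangle}\le0,\qquad c\in\mathcal C.\tag{7.1}
$$

*Condition* (A). This step follows the treatment of a single criterion in [12], which shifts the policy along a history [12, Lemma 4.5] and constructs a supersolution at a slightly larger rate.

Fix $c\in\mathcal C$ and $\varepsilon>0$. Each $z\in S_B$ is the last state of a history of positive probability. The continuation of $\pi$ after that history uses $B$ from $z$. Restricting the expectation in (7.1) to that history shows that this continuation also satisfies (7.1), with $z$ in place of $x$. Therefore
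$$
h(z)=\inf_{\sigma\text{ using }B\text{ from }z}\ \sum_{n\ge0}e^{-\varepsilon n}E_z^\sigma e^{\langle c,N_n\rangle}
$$
belongs to $[1,\infty)$. Conditioning on the first step gives
$$
h(z)\ge1+e^{-\varepsilon}\min_{a\in B(z)}e^{c(z,a)}\sum_yp_{zy}(a)h(y).
$$
A minimizing selector $f$ satisfies $M_f(c)h\le e^\varepsilon h$, so $\Lambda_B(c)\le\varepsilon$. Letting $\varepsilon\downarrow0$ proves (A).

*Condition* (N). Let $\mu$ be a limit point of $E_x^\pi L_n$. It is supported in $B$, and $\langle C_i,\mu\rangle\le b_i$ when $\lambda_i=0$. It is invariant, because the inflow and outflow associated with $E_x^\pi L_n$ differ by at most $1/n$ at each state. By Lemma 6.2(ii), whose proof does not involve $u$, one has $\mu(G)=q_G^\pi$, and (3.3) holds with $\eta=\eta^\pi$. This vector is strictly positive by the definition of $B$.

For $c\in\mathcal C$, (7.1), Markov's inequality and the Borel–Cantelli lemma give $\limsup_n\langle c,L_n\rangle\le0$ almost surely. Also $L_n1_G-1_{\Omega_G}L_n\to0$ almost surely. Since these variables are bounded, Fatou's lemma yields $\langle c,\mu1_G\rangle\le0$. Thus $u(\mu1_G)=0$.

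*Condition* (S). Fix $i$ with $\lambda_i<0$. At times $0,\dots,n-1$ the process passes through distinct classes $V_1,\dots,V_l$ of $B$, spending an interval of time in each. Let $\xi_s$ count the arcs $(X_t,A_t,X_{t+1})$ with $t$ in the $s$th interval, and call $(V_s,\xi_s)_{s\le l}$ the *type* of the history. The number of types is polynomial in $n$. By (2.2), for each $n$ there is a type whose event $F$ satisfies
$$
P_x^\pi[F]\exp\Big\langle c_i,\sum_s\bar\xi_s\Big\rangle\ge e^{-o(n)}.\tag{7.2}
$$

For this type put $t_k=\sum_{s\le k}\|\xi_s\|$. Let $F_k$ be the event that the arcs at times $t_{s-1}\le t<t_s$ have count vector $\xi_s$ for each $s\le k$. Then $F\subset F_l$, and Lemma 7.1(i) gives
$$
P_x^\pi[F]\le P_x^\pi[F_k]\exp\Big\{-\sum_{s>k}H(\xi_s)\Big\},\qquad0\le k\le l.
$$
For each fixed $c\in\mathcal C$, (7.1) gives
$$
P_x^\pi[F_k]\exp\Big\langle c,\sum_{s\le k}\bar\xi_s\Big\rangle\le\max_{t\le n}E_x^\pi e^{\langle c,N_t\rangle}\le e^{o(n)}.
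$$
Together with (7.2), these estimates imply
$$
\Big\langle c_i,\sum_s\bar\xi_s\Big\rangle\ge\Big\langle c,\sum_{s\le k}\bar\xi_s\Big\rangle+\sum_{s>k}H(\xi_s)-o(n).\tag{7.3}
$$

Pass to a subsequence, independent of $c$, along which the list of classes is constant and $\xi_s/n\to\nu_s$ for every $s$. The vector $\xi_s$ counts at most one arc leaving $V_s$, and its inflow and outflow differ by at most one at each state. Hence $\nu=(\nu_s)$ is a route. Divide (7.3) by $n$, pass to the limit, and take the supremum over $c\in\mathcal C$ and $k$. The result is $\langle c_i,m(\nu)\rangle\ge\Gamma_u(\nu)$. $\square$

*Proof of Corollary 3.5.* (i) Suppose $B$ is rooted at $x$ and satisfies (A). Choose actions uniformly in $B$ for as many steps as there are states, and then start the policy $\sigma^0$ of Theorem 4.1. This policy obeys $u$, and the pairs it uses with positive probability are exactly those of $B$. The necessity argument above then gives (N) for $B$.

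There are finitely many submodels and lists of classes, and the routes associated with each list form a compact set. Since $u(v)=\max\{0,\max_{\lambda_i>0}\langle c_i,v\rangle\}$, the price is jointly continuous in $b$ and the route. The function $\Lambda_B$ is also continuous. Hence (A) and (S) define a closed set of vectors $b$. As each criterion is bounded, a feasible constrained problem attains its infimum.

(ii) Only (A) remains. Jensen's inequality, applied to the row sums of $M_f(c)^n$, gives $\Lambda_B(sc)\le s\Lambda_B(c)$ for $0\le s\le1$. It is therefore enough to test (A) on convex combinations of the $c_i$, and
$$
\Lambda_B\Big(\sum_iw_ic_i\Big)=\Lambda_B\Big(\sum_iw_i\lambda_iC_i\Big)-\sum_iw_i\lambda_ib_i.
$$
When (A) holds, the deterministic policy $\sigma^0$ satisfies all the bounds. $\square$

*Proof of Theorem 3.7.* Write $u=u^I$. It has already been noted that (a) implies (b).

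**(b) implies (c).** There are polynomially many arc count vectors $\xi$ of paths of length $n$, and the limit points of $\xi/n$ are circulations of mass one. By Lemma 7.1(i), for every $\delta>0$,
$$
I(m)\ge\min\{H(\nu):\nu\text{ a circulation of mass one},\ |\bar\nu-m|\le\delta\}.
$$
Letting $\delta\downarrow0$ and using compactness gives $I\ge I_0$.

Now let $c$, $w$ and $\beta$ satisfy (3.1). If $w=0$, homogeneity gives $\langle c,\cdot\rangle\le u$. Lemma 7.1(ii) and the upper bound in Varadhan's lemma [17, Lemma 4.3.6] then yield
$$
\Lambda_{\mathbb K}(c)\le\limsup_n\tfrac1n\log E_x^\pi e^{\langle c,N_n\rangle}\le\sup_{m\in\Delta}[\langle c,m\rangle-I(m)]\le0.
$$

If $w\ne0$, rescaling $w$ and $\beta$ reduces the argument to the case $w\in\Delta$. Fix $\delta,\varepsilon>0$, put $n'=n+\lfloor\delta n\rfloor$, and define
$$
\Theta_n=E_x^\pi\big[e^{\langle c,N_{n'}-N_n\rangle}1_{\{|L_n-w|<\varepsilon\}}\big].
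$$
Condition on the history up to time $n$ and apply Lemma 7.1(ii). The definition of $I_x^\pi$ gives
$$
\limsup_n\tfrac1n\log\Theta_n\ge\delta\Lambda_{\mathbb K}(c)-u(w).\tag{7.4}
$$

On the other hand, $Y_n=(1+\delta)L_{n'}$ satisfies the large deviation upper bound on $(1+\delta)\Delta$, at speed $n$, with rate $u$. Moreover, $N_{n'}=nY_n+O(1)$. For large $n$, on the event $\{|L_n-w|<\varepsilon\}$,
$$
|Y_n-w|\le\delta+2\varepsilon,\qquad\langle c,N_{n'}-N_n\rangle\le n\langle c,Y_n-w\rangle+n|c|\varepsilon+O(1).
$$
Cover the compact set $\{v\in(1+\delta)\Delta:|v-w|\le\delta+2\varepsilon\}$ by finitely many closed subsets of arbitrarily small diameter, and apply the upper bound to each. With (3.1), this gives
$$
\begin{aligned}
\limsup_n\tfrac1n\log\Theta_n&\le|c|\varepsilon+\sup_{|v-w|\le\delta+2\varepsilon}[\langle c,v-w\rangle-u(v)]\\
&\le|c|\varepsilon-u(w)+\beta(\delta+2\varepsilon)^2.
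\end{aligned}
$$
Compare this with (7.4) and let $\varepsilon\downarrow0$ to obtain $\delta\Lambda_{\mathbb K}(c)\le\beta\delta^2$. Dividing by $\delta$ and letting $\delta\downarrow0$ gives $\Lambda_{\mathbb K}(c)\le0$.

**(c) implies (a).** If $\pi$ obeys $u$ and $F\subset\Delta$ is closed and nonempty, Markov's inequality gives
$$
\limsup_n\tfrac1n\log P_x^\pi[L_n\in F]\le-\min_Fu_R.
$$
By compactness, $\min_Fu_R$ increases to $\min_FI$. Thus every policy obeying $u$ satisfies the large deviation upper bound with rate $I$. Such a policy exists by Theorem 4.1, and taking $F=\Delta$ shows that $\min I=0$.

Choose points $m_j$ such that the pairs $(m_j,I(m_j))$ are dense in $\{(m,I(m)):I(m)<\infty\}$. Since $I\ge I_0$, there are circulations $\nu^j$ with $\bar\nu^j=m_j$ and $H(\nu^j)\le I(m_j)$. The submodel $\mathbb K$ has one class, so $\nu^j$ is a route of length one, with price
$$
\Gamma_u(\nu^j)=\max\{H(\nu^j),u(m_j)\}=I(m_j).
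$$
Apply Theorem 5.1 with the continuation of Theorem 4.1. The resulting policy obeys $u$, so the upper bound holds. By (5.2) and the choice of the $m_j$, the lower bound with rate $I$ holds for every relatively open subset of $\Delta$. $\square$

*Proof of Corollary 3.8.* Suppose the limit exists. It is convex by Hölder's inequality, and it is at least $\Lambda_{\mathbb K}$ by Lemma 7.1(ii). It is at most $\Lambda^+$ by the upper bound in Varadhan's lemma, since $I_x^\pi\ge I_0$.

Conversely, let $\Lambda$ be convex with $\Lambda_{\mathbb K}\le\Lambda\le\Lambda^+$, and let $I$ be its convex conjugate. The inequality $\Lambda\le\Lambda^+$ implies that $I\ge I_0$ on $\Delta$ and that $I=\infty$ off $\Delta$. By biconjugation,
$$
\Lambda(c)=\max_{m\in\Delta}[\langle c,m\rangle-I(m)].
$$
The gauge $u^I$ is convex. If $c$ is one of its slopes, (3.2) gives $\Lambda(c)\le0$, and hence $\Lambda_{\mathbb K}(c)\le0$. Theorem 3.7 provides a policy satisfying the LDP with rate $I$, and Varadhan's lemma identifies the required limit as $\Lambda$. $\square$

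**Remark 7.2.** Two questions are not settled here.

(i) Theorem 3.7 assumes irreducibility. Sections 4 and 5 give large deviation bounds in every finite model, but a description of all the rate functions of a multichain model is still missing.

(ii) The conditions of Theorem 3.4 are finite-dimensional, but the computational complexity of checking them has not been determined.
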